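\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\oo}{\mathring\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Algebraic spirals and the optimal dominant condition]{Algebraic spiral solutions of the 2-D Euler equations under a dominant condition of optimal order}
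\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every similarity exponent $\mu>\frac12$, we construct a self-similar algebraic spiral solution of the 2-D incompressible Euler equations from any homogeneous velocity whose radial component is uniformly small compared with its mean rotation. No symmetry is imposed, and the vorticity need not be a measure. For $m$-fold symmetric vorticity, this replaces the factor $m^{1/2}$, $m\ge2$, in the dominant condition of Shao, Wei and Zhang by the factor $m$, for all $m\ge1$. We also prove that the order $m$ is optimal for every $\mu>\frac12$.
\end{abstract}
\maketitle

\section{Introduction}

We consider the incompressible Euler equations in the plane,
\begin{equation}\label{euler}
\mathbf v_t+\mathbf v\cdot\nabla\mathbf v+\nabla\mathbf p=0,\qquad \dv\mathbf v=0,\qquad \mathbf v|_{t=0}=v_0 .
\end{equation}
A \emph{weak solution} is a divergence-free field in $C([0,\infty);L^2_{\rm loc})$ that satisfies \eqref{euler} against divergence-free test fields. The classical theorems of Yudovich \cite{Yu} and Delort \cite{De} provide such solutions for bounded vorticity and for measures of one sign, but they do not describe the roll-up of singular vorticity into spirals. Self-similar solutions are the basic model of this process.

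Throughout, $\mu>\frac12$ is fixed, and
\[\alpha=1/\mu,\qquad \gamma=2-\alpha,\qquad \kappa=2\mu-1 .\]
We take homogeneous divergence-free data
\begin{equation}\label{data}
v_0=r^{1-\alpha}\big(g(\theta)e_r+h(\theta)e_\theta\big),\qquad \gamma g+h'=0,\qquad g\in L^\infty(\TT).
\end{equation}
Their vorticity is $r^{-\alpha}\oo(\theta)$, where $\oo=\gamma h-g'$ is in general only a distribution. We look for solutions $\mathbf v(y,t)=t^{\mu-1}v(t^{-\mu}y)$. The field $q=v-\mu x$ is the \emph{pseudo-velocity}, and its integral curves are the \emph{pseudo-streamlines}. We write $P_0$ for the mean over $\TT=\RR/2\pi\mathbb Z$, and $P_{\ne}=1-P_0$.

Elling \cite{E1,E2} found the first non-radial solutions whose pseudo-streamlines are algebraic spirals, for $\mu>\frac23$ and data with a high order of symmetry. Shao, Wei and Zhang extended his construction as follows.

\begin{thm}[\cite{SWZ1}]\label{thmSWZ}
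For $\mu>\frac12$ there is $\varepsilon>0$ with the following property. If $m\ge2$ and $\oo$ is an $m$-fold symmetric integrable function or Radon measure with
\[\|P_{\ne}\oo\|\le\varepsilon m^{1/2}|P_0\oo|,\]
then \eqref{euler} has a self-similar weak solution with initial vorticity $r^{-\alpha}\oo$.
\end{thm}

Here $\|\cdot\|$ is the total variation. The spiral structure is obtained in \cite{SWZ1} for $\oo\in L^1$, and in \cite{SWZ2} for $m$ equal vortex sheets with $m$ large. Choi \cite{Ch1} removed the symmetry when $\mu>1$, assuming that $\sum_{n\ne0}|n|^{-1/2}|\widehat{\oo}(n)|$ is small compared with $|P_0\oo|$; see also Jeon \cite{Je}. For $\frac12<\mu<1$, self-similar weak solutions with large data were constructed by Choi \cite{Ch2} for $C^1$ angular velocity, and by Hou, Qin, Song and Zhang \cite{HQSZ} for $\oo\in L^{2\mu}$. These last two works do not assert that the solution is a spiral, and profiles with several sinks do occur \cite{CC}.

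This leaves three questions.
\begin{enumerate}[1.]
\item Is symmetry needed for a spiral when $\frac12<\mu\le1$?
\item How much regularity of the vorticity is needed?
\item Which power of $m$ is the right one in the dominant condition?
\end{enumerate}
To answer them, we fix the notion of a spiral. We identify $\RR^2$ with $\mathbb C$.

\begin{defn}\label{defspiral}
A self-similar weak solution with datum \eqref{data} is a \emph{spiral solution} with center $x_*$ if the following hold.
\begin{enumerate}[(i)]
\item There are a locally bi-Lipschitz homeomorphism $Z(\beta,\phi)$ of $(0,\infty)\times\TT$ onto $\RR^2\setminus\{x_*\}$ and a function $\lambda>0$ such that $q\circ Z=\lambda\beta\p_\beta Z$, where $\p_\beta Z\in C\cap H^1_{\rm loc}$, $\lambda^{\pm1}\in L^\infty_{\rm loc}$ and $\p_\beta\lambda\in L^2_{\rm loc}$.
\item As $\beta\to0$, we have $|Z|\to\infty$, $Z/|Z|\to e^{i\phi}$ and $|Z|^{\alpha-1}v(Z)\to v_0(e^{i\phi})$.
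\item As $x\to x_*$, we have $q=(ic+o(1))|x-x_*|^{-\alpha}(x-x_*)$ for a real $c\ne0$.
\end{enumerate}
The limits are uniform, up to null sets.
\end{defn}

Our main result requires smallness of the velocity only.

\begin{thm}\label{main}
For $\mu>\frac12$ there is $\varepsilon>0$ such that every nonzero datum \eqref{data} with
\begin{equation}\label{pitch}
\|g\|_{L^\infty}\le\varepsilon|P_0h|
\end{equation}
has a spiral solution. Normalize $P_0h=1$ by a dilation and a reflection. Then the solution has the following properties, where $a,C>0$ depend only on $\mu$.
\begin{enumerate}[(a)]
\item We have $|v|\le C|x-x_*|^{1-\alpha}$, and the pseudo-streamlines are the algebraic spirals
\[Z=x_*+c_*\beta^{-\mu}e^{i(\beta+\phi)}\big(1+O(\min\{\beta^a,\beta^{-a}\})\big),\qquad c_*>0 .\]
\item If $v_0$ is $m$-fold symmetric with $m\ge2$, then so is $v$, and $x_*=0$.
\item If $\oo$ is a measure, then so is $\omega=\curl v$, and $|\omega|\le CZ_\#\big(\beta^{-2\mu}d\beta\,d|\oo|(\phi)\big)$. If $\oo\in L^1$, then $\curl\mathbf v\in C([0,\infty);L^1_{\rm loc})$.
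\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For $\mu>\frac12$ there is $\varepsilon>0$ such that, for every $m\ge1$ and every nonzero $m$-fold symmetric Radon measure $\oo$ with
\begin{equation}\label{dom}
\|P_{\ne}\oo\|\le\varepsilon m|P_0\oo|,
\end{equation}
there is a spiral solution as in Theorem \ref{main} with initial vorticity $r^{-\alpha}\oo$. If $\mu=m=1$, we assume $\widehat{\oo}(\pm1)=0$, without which no homogeneous velocity has this vorticity.
\end{cor}

The factor $m$ cannot be replaced by anything that grows faster.

\begin{thm}\label{sharp}
For every $\mu>\frac12$ there are $K_0$ and $m_0$ such that, for each $m\ge m_0$, some $m$-fold symmetric datum \eqref{data} with $g,h\in C^\infty$, $h>0$ and
\[\|P_{\ne}\oo\|\le K_0\,m|P_0\oo|\]
has no $m$-fold symmetric spiral solution centered at the origin.
\end{thm}

We add some comments on these results.
\begin{enumerate}[1.]
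\item Up to the value of the constant, \eqref{pitch} follows from the hypotheses of \cite{SWZ1} and of \cite{Ch1}. It allows $g$ to be any small bounded measurable function of mean zero.
\item By (c), initial vortex sheets satisfying \eqref{dom} stay on algebraic spirals. They may have different strengths and signs, and may be embedded in distributed vorticity.
\item Theorem \ref{sharp} assumes no quantitative bound on the solution, so it also excludes spirals that are far from the radial vortex. It does not exclude other weak solutions.
\item We do not determine the best constant in \eqref{dom}. For small $m$, we do not know whether every nonnegative $\oo$ produces a spiral. Uniqueness is obtained only near the radial vortex, in the sense of Theorem \ref{IFT}.
\end{enumerate}

Constants depend only on $\mu$ unless stated otherwise. A dot between two complex numbers is the Euclidean scalar product.

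\section{Sketch of the proof}

The profile equations are
\begin{equation}\label{profile}
\dv q=-2\mu,\qquad \curl\big(\dv(q\otimes q)+(4\mu-1)q\big)=0\qquad\text{in }\mathcal D'(\RR^2).
\end{equation}
They are equivalent to the weak form of \eqref{euler} for $t>0$, as one sees by writing test fields as $t^{1-3\mu}\Phi(t^{-\mu}y,t)$; see \cite[Section 7.3]{SWZ1}. They have two symmetries that we use:
\begin{equation}\label{sym}
v\mapsto L^{-1}v(Lx),\qquad v\mapsto v(x-x_*)+\mu x_* .
\end{equation}
The first multiplies the datum by $L^{-\alpha}$. The second translates $q$.

Following Elling, we use coordinates adapted to the pseudo-streamlines. In \cite{E2,SWZ1,Ch1} the vorticity equation is then integrated explicitly. This produces the product of $\oo$ with a function that has no regularity across pseudo-streamlines, and the control of this product leads to the factor $m^{1/2}$. We keep the vorticity flux in conservation form instead (Section \ref{seccoord}). The datum then enters linearly, and only its primitive has to be bounded.

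As in \cite{SWZ1}, our spaces require extra regularity only along pseudo-streamlines, but they are based on $L^2$ (Section \ref{secspaces}). The linearized operator is that of \cite{SWZ1,Ch1}. We invert it in a weight that admits a constant velocity at infinity, and this makes the modes $\pm1$ invertible for all $\mu>\frac12$ (Section \ref{seclin}). The constant is removed afterwards by the second symmetry in \eqref{sym}, which moves the center (Section \ref{secorig}).

For Theorem \ref{sharp} we use alternating inward and outward jets with weak rotation (Section \ref{secsharp}). The pressure and the direction of $q$ satisfy an elliptic system. Together with the winding number of $q$, it forces any sequence of spiral solutions with $m\to\infty$ to follow a radial two-layer flow. We choose the jets so that this flow reaches a state that the energy and virial identities forbid.

\section{Adapted coordinates and reformulation}\label{seccoord}

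\subsection{Coordinates}
The vortex $v_*=i|x|^{-\alpha}x$ has the pseudo-streamlines $\xi=\beta^{-\mu}e^{i(\beta+\phi)}$. Put
\[\sigma=\log\beta,\quad \theta=\beta+\phi,\quad \ell=\beta+\log\beta,\quad W=1+\beta,\quad b=\beta/W .\]
In the coordinates $(\sigma,\theta)$, define
\[D=\p_\sigma+\beta\p_\theta,\qquad E=W^{-1}D,\qquad N=\p_\sigma-\p_\theta .\]
At fixed $\phi$ we have $D=\beta\p_\beta$ and $E=\p_\ell$. Moreover $1/W=1-b$, $d\ell\,d\phi=Wd\sigma\,d\theta$, $N\phi=-W$, and
\begin{equation}\label{comm}
\p_\theta=\p_\phi=E-W^{-1}N,\qquad \p_\sigma=E+bN,\qquad EN=NE+bW^{-1}N .
\end{equation}

If $q$ satisfies Definition \ref{defspiral}(i) and $\dv q=-2\mu$, we write $q\cdot\nabla f$ for $\lambda\beta\p_\beta(f\circ Z)$. The divergence condition reads $\p_\beta(\lambda\beta\det\nabla Z)=-2\mu\det\nabla Z$. So the product rule in $\beta$ gives, away from the center,
\begin{equation}\label{prod}
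\dv(fq)=q\cdot\nabla f-2\mu f\qquad\text{if } f\in L^\infty_{\rm loc},\ q\cdot\nabla f\in L^1_{\rm loc}.
\end{equation}

\subsection{The ansatz}
Given a real function $F$, let $U=(D+b)F$ and
\begin{equation}\label{ansatz}
\begin{gathered}
R=1+U-2\mu F,\qquad J=R-\tfrac\alpha2NR,\qquad I=1+(N+b-2\mu)F,\\
Z=\xi R^{(\mu+i)/(2\mu)},\qquad \lambda=I/J,\qquad q\circ Z=\lambda DZ .
\end{gathered}
\end{equation}
Thus $Z$ is $\xi$ composed with $(\sigma,\theta)\mapsto(\sigma+\zeta,\theta-\zeta)$, where $\zeta=-\frac\alpha2\log R$. Note that
\begin{equation}\label{defl}
l:=\lambda-1=(I-J)/J,\qquad I-J=bF-U+\tfrac\alpha2NU .
\end{equation}
In this section we assume that $R,I,J$ are uniformly close to $1$, that $R$ has a small Lipschitz constant, that $ER\in C\cap H^1_{\rm loc}$, and that $EI,EJ\in L^2_{\rm loc}$. Then $\xi\mapsto Z$ is bi-Lipschitz on $\RR^2$, and Definition \ref{defspiral}(i) holds with $x_*=0$.

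\begin{lem}\label{mass}
We have $v=\nabla^\perp\psi$ on $\RR^2\setminus\{0\}$, where
\begin{equation}\label{psi}
\psi\circ Z=\gamma^{-1}\beta^{-\kappa}-\beta^{-2\mu}\big(\tfrac12(R-1)+\mu WF\big).
\end{equation}
Consequently $\dv q=-2\mu$, that is, $DI=2\mu(I-J)$.
\end{lem}
\begin{proof}
We have $Z^*(dx_1\wedge dx_2)=-\mu\beta^{-2\mu}J\,d\sigma\wedge d\theta$, $|Z|^2=\beta^{-2\mu}R$ and $\arg Z=\theta+\frac\alpha2\log R$. Hence
\[Z^*(v_2dx_1-v_1dx_2)=\mu\beta^{-2\mu}\big(I\,d\phi-R\,d\theta-\tfrac\alpha2dR\big).\]
On $D$ and $N$ this form takes the values $-\mu\beta^{-2\mu}(\beta R+\frac\alpha2DR)$ and $\mu\beta^{-2\mu}(J-WI)$. These are the corresponding derivatives of \eqref{psi}.
\end{proof}

\subsection{The momentum equation}
We have $EZ=Ze$ and $NZ=-(\mu+i)ZJ/R$, where
\[e=-\frac\mu W+ib+\frac{\mu+i}{2\mu}\,\frac{ER}R .\]
Put $A=R|e|^2$ and $B=-I(\mu+i)\cdot e$, so that $|EZ|^2=\beta^{-2\mu}A$ and $\lambda EZ\cdot NZ=\beta^{-2\mu}B$. With $\tilde N=N+b-2\mu$ and $\tilde E=E-2\mu/W$, define
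\begin{equation}\label{CS}
\cC=\tilde N(\lambda A)-\tilde EB,\qquad
S=\tfrac12\tilde N(l^2A)+\tfrac12l^2\tilde NA+l(\tilde NA-\tilde EB).
\end{equation}
If $\lambda\in H^1_{\rm loc}$, then $S=l\cC$. The point of \eqref{CS} is that $S$ is also defined when $\lambda$ is only bounded in $\phi$. In all cases
\begin{equation}\label{CplusS}
\cC+S=\tfrac12\tilde N(\lambda^2A)+\tfrac12\lambda^2\tilde NA-\lambda\tilde EB .
\end{equation}

\begin{lem}\label{mom}
The form $V=Z^*(q\cdot dx)$ satisfies $dV=W\beta^{-2\mu}\cC\,d\sigma\wedge d\theta$. Moreover, \eqref{profile} holds on $\RR^2\setminus\{0\}$ if
\begin{equation}\label{transport}
D\big(b^{-1}(\cC+S)\big)=\kappa b^{-1}S .
\end{equation}
\end{lem}
\begin{proof}
We have $V(E)=W\beta^{-2\mu}\lambda A$, $V(N)=W\beta^{-2\mu}B$ and $d\sigma\wedge d\theta(N,E)=1$. The first claim follows from \eqref{comm} and the formula $dV(N,E)=NV(E)-EV(N)-V([N,E])$.

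Let $\mathfrak a=\lambda D(\lambda DZ)\cdot dZ$ be the pull-back of $(q\cdot\nabla q)\cdot dx$. Then $\mathfrak a(E)=E|q|^2/2$, and by \eqref{comm},
\begin{align*}
\mathfrak a(N)&=\lambda W^2E(\lambda EZ\cdot NZ)-\tfrac12\lambda^2W^2N|EZ|^2\\
&=W^2\beta^{-2\mu}\big(\lambda\tilde EB-\tfrac12\lambda^2(\tilde N-b)A\big).
\end{align*}
Also $N|q|^2=W^2\beta^{-2\mu}(\tilde N+b)(\lambda^2A)$. In view of \eqref{CplusS},
\[\mathfrak a=\tfrac12d|q|^2+W\beta^{-2\mu}(\cC+S)\,d\phi .\]
Since $W\beta^{-2\mu}=\beta^{-\kappa}/b$, equation \eqref{transport} says that $\mathfrak a+\kappa V$ is closed. Bi-Lipschitz maps preserve closed $L^2_{\rm loc}$ forms, so $q\cdot\nabla q+\kappa q$ is curl-free. Now use \eqref{prod}.
\end{proof}

When $\cC$ is a function, the lemma gives $\omega\circ Z=-W\cC/(\mu J)$. For $F=0$ we have $\omega=\gamma\beta$, and so $\cC=-\kappa b$.

\section{Weighted functional spaces}\label{secspaces}

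Let $\nu=\alpha\gamma$. Fix $p\in(\frac12,\min\{1,\mu\})$ and $\delta=1-p$. Since $4-\nu-(\gamma+\frac\alpha2)^2=\frac34\alpha^2$, we can fix $a\in(0,\frac12)$ such that
\begin{equation}\label{spm}
1<s_-:=\gamma+\alpha\delta<s_+:=\gamma+\alpha(a+\tfrac12)<\sqrt{4-\nu}.
\end{equation}
With $L^2_*=L^2(\RR;W^{2a}d\ell)$, define the following spaces, each with its natural norm:
\begin{align*}
\cH^k&=\{f:E^jf\in L^2_\phi L^2_*,\ j\le k\},&\cK&=L^\infty_\phi L^2_*,\\
\cA&=\{f\in\cH^2:f,Ef\in\cK\},&\cM&=\{f\in L^\infty:Ef\in\cH^1\cap\cK\},\\
\cB&=\{f\in\cM:f/W\in\cA\},&\cX&=\{f:f,Ef,Nf\in\cA\}.
\end{align*}
The target space is $\cZ=N\cA+\cH^1$, with the quotient norm. A subscript $t\in\RR$ denotes multiplication by $b^t$; for example $\cA_t=b^t\cA$.

\begin{lem}\label{alg}
\begin{enumerate}[(1)]
\item $\cM$ is a Banach algebra containing $b^t$ for $t\ge0$. The spaces $\cH^1$ and $\cA\subset\cB\subset\cM$ are $\cM$-modules.
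\item We have $|f|\lesssim b^tW^{-a}\|f\|_{\cA_t}$, $E\cB_t\subset\cH^1_t$ and $\cZ_t=N\cA_t+\cH^1_t$. All the spaces decrease as $t$ increases.
\item If $f,\p_\theta f\in\cH^0_t$, then $f\in\cK_t$.
\end{enumerate}
\end{lem}
\begin{proof}
The embedding $H^1(\RR)\subset L^\infty$ gives the pointwise bound, and also
\[\|f_1f_2\|_{\cH^0}\le\|f_1\|_{\cK}\|f_2\|_{L^2_\phi L^\infty_\ell}\lesssim\|f_1\|_\cK\|f_2\|_{\cH^1}.\]
Now (1) and (2) follow from the Leibniz rule and $Nb^t=WEb^t=tb^t/W$. Part (3) is the embedding $H^1(\TT;L^2_*)\subset L^\infty(\TT;L^2_*)$.
\end{proof}

Let $E^{-1}f=\int_{-\infty}^\ell f\,d\ell'$ at fixed $\phi$, and put
\[Kf=W^{-1}E^{-1}f,\qquad D^{-1}f=E^{-1}(f/W).\]
Then $(D+b)Kf=f$. Since $W^{-1}N=E-\p_\phi$ commutes with $E^{-1}$,
\begin{equation}\label{NK}
D^{-1}Nf=(N+b)Kf .
\end{equation}
For $f=Nf_1+f_2\in\cZ_t$ with $t>0$, set $\fm(f)=\frac1{2\pi}\iint f_2\,d\sigma\,d\theta$. This does not depend on the decomposition. Fix a smooth $\chi(\beta)$ that equals $0$ for $\beta\le1$ and $1$ for $\beta\ge2$.

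\begin{lem}\label{ops}
For $t>0$ the following maps are bounded:
\begin{gather*}
K:\cH^0_t\to\cH^0_t,\qquad K:\cH^1_t\cap\cK_t\to\cA_t,\qquad EK:\cA_t\to\cA_t,\\
D^{-1}:\cA_t\to\cB_t,\qquad D^{-1}-\chi\fm:\cZ_t\to\cZ_t .
\end{gather*}
Moreover, $\|b\,\Gamma'(\phi)\|_{\cZ_p}\lesssim\|\Gamma\|_{L^\infty}$ for $\Gamma\in L^\infty(\TT)$.
\end{lem}
\begin{proof}
We have $b\sim\min\{e^\ell,1\}$ and $W\sim1+\max\{\ell,0\}$. So $K$ is bounded on $b^tL^2_*$, by Young's inequality for $\ell<0$ and by Hardy's inequality for $\ell>0$, where we use $a<\frac12$. The identity $EKf=(f-bKf)/W$ gives the other claims about $K$.

For $f\in\cA_t$ we have $|D^{-1}f|\lesssim b^t$ by Cauchy--Schwarz. Both $ED^{-1}f=f/W$ and $W^{-1}D^{-1}f=K(f/W)$ lie in $\cA_t$. Hence $D^{-1}f\in\cB_t$.

Let $f=Nf_1+f_2\in\cZ_t$. The first term is handled by \eqref{NK}. For the second, write $c(\phi)=\int_\RR f_2W^{-1}d\ell=\fm(f)+c_1'(\phi)$ with $c_1\in H^1(\TT)\subset L^\infty$. Hardy's inequality gives $D^{-1}f_2-\chi c\in\cH^1_t$. The identity
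\[k(\beta)\Gamma'(\phi)=-N(k\Gamma/W)+\Gamma N(k/W)\]
with $k=\chi$ and $\Gamma=c_1$ shows that $\chi c_1'\in\cZ_t$. With $k=b$ it gives the last claim, since $p<1$.
\end{proof}

\section{The nonlinear problem in the adapted coordinates}

For small $U\in\cX_p$, take $F=KU$ in \eqref{ansatz} and define
\[\cF(U)=\cC+\kappa b+S-\kappa b\,(D^{-1}-\fm)(b^{-1}S).\]

\begin{thm}\label{IFT}
If $\|\Gamma\|_{L^\infty(\TT)}$ is small, then $\cF(U)=-\mu b\,\Gamma'(\phi)$ has a solution with $\|U\|_{\cX_p}\lesssim\|\Gamma\|_{L^\infty}$. It is unique in a fixed ball of $\cX_p$ and depends analytically on $\Gamma$.
\end{thm}

The equation in this theorem can be written as
\begin{equation}\label{integrated}
b^{-1}(\cC+S)=-\mu\Omega(\phi)+\kappa D^{-1}(b^{-1}S),\qquad \Omega=\gamma\big(1+\fm(b^{-1}S)\big)+\Gamma'.
\end{equation}
It therefore implies \eqref{transport}.

\subsection{Analyticity of the nonlinear map}

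\begin{prop}\label{analytic}
Near $0\in\cX_p$, the assumptions of Section \ref{seccoord} hold. The maps $\cC+\kappa b$ and $\cF$ are analytic with values in $\cZ_p$, and $S$ is analytic with values in $\cZ_{2p}$. The difference between $\cC+\kappa b$ and its linear part lies in $\cZ_{2p}$.
\end{prop}
\begin{proof}
By Lemma \ref{ops} and \eqref{NK}, we have $F,EF\in\cA_p$ and $NF\in\cB_p$. With \eqref{defl} and \eqref{comm}, the following are therefore bounded linear functions of $U$:
\[R-1,\ ER,\ I-J\in\cA_p,\qquad NR,\ I-1,\ J-1\in\cB_p,\qquad NER\in\cH^1_p .\]
In particular $ER$ and $\p_\theta ER$ lie in $\cH^1_p$, so $ER$ is continuous. This gives the assumptions of Section \ref{seccoord}.

The functions $R$ and $J$ are invertible in $\cM$. Let $A_0,B_0$ be the values of $A,B$ at $U=0$. By Lemma \ref{alg}, $l$ and $A-A_0$ are analytic with values in $\cA_p$, and $B-B_0$ is analytic with values in $\cB_p$. Their nonlinear parts lie in $\cA_{2p}$ and $\cB_{2p}$, respectively. This proves the claims about $\cC$.

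By the chain rule, $\tilde N(A-A_0)\in\cB_p+\cH^1_p$. Also $\tilde E(B-B_0)\in\cH^1_p$ and $\tilde NA_0-\tilde EB_0=-\kappa b$. So \eqref{CS} gives $S+\kappa bl\in\cZ_{2p}$, and $bl\in\cA_{p+1}\subset\cZ_{2p}$. Finally, apply Lemma \ref{ops} with $t=2p-1>0$, and note that $b(1-\chi)\in\cZ_p$.
\end{proof}

\subsection{Proof of Theorem \ref{IFT}}
Write $U=bu$ with $u\in\cX_{-\delta}$. Put
\[\Lambda=(\gamma-\alpha\p_\sigma)^2+\p_\theta^2,\qquad Tu=\int_0^\beta u(\beta',\phi)\,d\beta'=WK(bu).\]
Since $W\p_\theta=D-N$, we have
\begin{equation}\label{dT}
\p_\theta Tu=bu-(N+b)K(bu)=R-I .
\end{equation}

The linear part of $\cC+S$ is a differential operator in $F$, so it can be computed for $F\in C_c^\infty$. By \eqref{psi} and $|Z|^2=\beta^{-2\mu}R$, to first order in $F$,
\begin{equation}\label{linpsi}
\psi=\gamma^{-1}r^\gamma-\tfrac12r^\gamma u,\qquad \omega\circ Z=\gamma\beta\big(1-\tfrac\alpha2(R-1)\big)-\tfrac12\beta\Lambda u .
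\end{equation}
As $\cC+S=-\mu W^{-1}I\,\omega\circ Z$, this linear part is
\begin{equation}\label{linC}
\tfrac\mu2b\Lambda u-\kappa b\big(I-1-\tfrac\alpha2(R-1)\big).
\end{equation}
The linear part of $b^{-1}S$ is $-\kappa(I-J)=-\frac\gamma2DI$. The functional $\fm$ vanishes on it, because the angular mean of $I-1$ equals that of $R-1$ and so tends to zero at both ends. Adding the two contributions and using \eqref{dT}, we obtain
\[\cF'(0)U=\tfrac\mu2\,b\,\cL u,\qquad \cL=\Lambda+\nu\p_\theta T .\]
Theorem \ref{IFT} now follows from the inverse function theorem, the last claim of Lemma \ref{ops}, and the next proposition. \qed

\begin{prop}\label{linear}
The operator $\cL:\cX_{-\delta}\to\cZ_{-\delta}$ is an isomorphism.
\end{prop}

\section{Invertibility of the linearized operator}\label{seclin}

Let $\varrho=b^\delta W^{a+1/2}$ and $H^k_\varrho=\varrho^{-1}H^k(\RR_\sigma\times\TT_\theta)$. Then $H^0_\varrho=\cH^0_{-\delta}$ and $\cZ_{-\delta}\subset H^{-1}_\varrho$. By \eqref{dT} and Lemma \ref{ops},
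\begin{equation}\label{Tbound}
\|\p_\theta Tu\|_{H^{-1}_\varrho}\lesssim\|u\|_{H^0_\varrho}.
\end{equation}
The operator $\cL$ preserves each Fourier mode $u(\beta)e^{in\theta}$. If such a mode has norm one in $H^1_\varrho$, then $|u|\lesssim\varrho^{-1}$ and $\int_1^\infty|\p_\beta u|\,d\beta\lesssim1$. For $n\ne0$, an integration by parts on $[1,\beta]$ gives
\begin{equation}\label{osc}
|T(ue^{in\theta})|=\Big|\int_0^\beta u(\beta')e^{in\beta'}d\beta'\Big|\lesssim b^{1-\delta}.
\end{equation}

\subsection{Uniqueness}

\begin{lem}\label{inj}
The operator $\cL$ is injective on $H^1_\varrho$.
\end{lem}
\begin{proof}
Let $ue^{in\theta}$ be in the kernel. If $n=0$, then $u=\beta^\kappa(c_1+c_2\sigma)$, so $u=0$. Let $n\ne0$ and $z=((\gamma-\alpha\p_\sigma)^2-n^2)u$. By \eqref{osc},
\begin{equation}\label{zeq}
|z|\lesssim_n b^{1-\delta},\qquad \p_\sigma z+in\beta(z+\nu u)=0 .
\end{equation}

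\emph{The case $|n|\ge2$.} The third order equation \eqref{zeq} for $u$ has a regular singular point at $\beta=0$, with exponents $0$ and $\kappa\pm|n|\mu$. The exponent $\kappa-|n|\mu\le-1$ is excluded by $|u|\lesssim\beta^{-\delta}$. The exponent $0$ is excluded by $z\to0$. Hence $u=O(\beta^{\kappa+|n|\mu})$ and $z=O(\beta^{\kappa+|n|\mu+1})$ near $0$.

It follows that $\Psi=\beta^{-\kappa}u\in H^2(\RR_\sigma)$. Since $\beta^{-\kappa}z=(\alpha^2\p_\sigma^2-n^2)\Psi$, the integral $\int\beta^{-2\kappa}u\bar z\,d\sigma$ is real. As in Rayleigh's stability criterion, multiply \eqref{zeq} by $\beta^{-2\kappa-1}\bar z$, integrate, and take real parts. This gives $\int\beta^{-2\kappa-1}|z|^2d\sigma=0$. So $z=0$, and then $\Psi=0$.

\emph{The case $|n|=1$.} Write $u=\beta^{\mu-1}y$, and let primes denote $\p_\beta$. Then $z=\alpha^2\beta^\mu(\beta y''-\kappa y')$, and \eqref{zeq} becomes
\[\beta G'=\kappa G,\qquad G:=\beta y''+\mu y'+in(\beta y'-y).\]
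Thus $G$ is a multiple of $\beta^\kappa$. For large $\beta$ we have $|G|\lesssim\beta^{-\mu}+\beta^{1-\mu}(|u|+|\p_\sigma u|)$, and $|u|+|\p_\sigma u|\le\beta^{-1/2}$ along a sequence $\beta\to\infty$. Since $\mu>\frac12$, we get $G=0$.

Differentiating $G=0$ gives $y''=c\beta^{-1-\mu}e^{-in\beta}$. Then $z\to\alpha^2c(1+\gamma)$ as $\beta\to0$, so $c=0$. Now $G=0$ forces $y$ to be a multiple of $\mu+in\beta$. The decay of $u$ at infinity gives $y=0$.
\end{proof}

\subsection{Solvability}
The division into coercive high modes and Fredholm low modes follows \cite{SWZ1}.

\begin{lem}\label{H1}
The operator $\cL:H^1_\varrho\to H^{-1}_\varrho$ is an isomorphism.
\end{lem}
\begin{proof}
We have $\varrho\Lambda\varrho^{-1}=(s(\sigma)-\alpha\p_\sigma)^2+\p_\theta^2$, where $s=\gamma+\alpha\p_\sigma\log\varrho$ tends to $s_\pm$ as $\sigma\to\pm\infty$. By \eqref{Tbound},
\[-\operatorname{Re}\langle\cL u,\varrho^2u\rangle\ge c\|u\|_{H^1_\varrho}^2-C\|u\|_{H^0_\varrho}^2 .\]
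So the Lax--Milgram lemma applies on the modes $|n|\ge n_0$, for some $n_0$. By Lemma \ref{inj}, it remains to show that $\cL$ has index zero on each of the other modes.

Let $n\ne0$. By \eqref{osc}, $\varrho|K(bu)|\lesssim bW^{a-1/2}\in L^2(d\sigma)$ on the unit ball of $H^1_\varrho$ in this mode. These functions are also locally equicontinuous. Hence $u\mapsto K(bu)$ is compact into $H^0_\varrho$, and by \eqref{dT} the operator $\cL$ is a compact perturbation of $\Lambda+\nu b$.

After conjugation by $\varrho$, deform $s(\sigma)$ linearly to $s_+$ and $b$ to $1$. Along this path the limiting symbols at $\sigma=\pm\infty$ have the form
\[(s-i\alpha k)^2-n^2+t\nu,\qquad s\in[s_-,s_+],\quad t\in[0,1].\]
By \eqref{spm} they do not vanish for $k\in\RR$. Patching the two limiting inverses shows that each operator on the path is Fredholm. The last one has constant coefficients and is invertible, so the index is zero. For $n=0$ we have $\cL=\Lambda$, and the same deformation applies without the term $\nu b$.
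\end{proof}

\subsection{Regularity along the pseudo-streamlines}

\begin{lem}\label{reg}
Let $t\in\RR$. If $u,\p_\sigma u,\p_\theta u\in\cH^0_t$ and $\Lambda u\in\cZ_t$, then $u\in\cX_t$.
\end{lem}
\begin{proof}
In this proof $H^k$ carries the weight of $\cH^0_t$. Write $\Lambda u=Nf_1+f_2$ with $f_1\in\cA_t$ and $f_2\in\cH^1_t$. By \eqref{comm}, $E^j\Lambda u\in H^{-1}$ for $j\le2$. The coefficients of $E$ are bounded together with all their derivatives, so $[\Lambda,E]$ and $[E,[\Lambda,E]]$ map $H^1$ to $H^{-1}$. By ellipticity, $f\in H^0$ and $\Lambda f\in H^{-1}$ imply $f\in H^1$. We apply this to
\[\Lambda Eu=E\Lambda u+[\Lambda,E]u,\qquad \Lambda E^2u=E^2\Lambda u+2[\Lambda,E]Eu+[E,[\Lambda,E]]u\]
in turn, and obtain $u,Eu,Nu\in\cH^2_t$. Lemma \ref{alg}(3) gives $u,Eu\in\cA_t$.

By \eqref{comm}, $\Lambda u-N(cNu)\in\cH^1_t$, where $c=\alpha^2b^2+(1-b)^2\sim1$. Thus $\Phi=cNu-f_1\in\cH^2_t$ satisfies $N\Phi\in\cH^1_t$, and hence $\p_\theta\Phi\in\cH^1_t$. Lemma \ref{alg}(3) gives $\Phi\in\cA_t$, so $Nu\in\cA_t$.
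\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
The operator is bounded by \eqref{comm}, \eqref{dT} and Lemma \ref{ops}, and it is injective by Lemma \ref{inj}. Given $f\in\cZ_{-\delta}$, Lemma \ref{H1} provides $u\in H^1_\varrho$ with $\cL u=f$. Then $bu\in\cH^1_p\cap\cK_p$, so $K(bu)\in\cA_p$ and $\p_\theta Tu\in\cZ_p$. Lemma \ref{reg} gives $u\in\cX_{-\delta}$.
\end{proof}

\section{The solution in the physical variables}\label{secorig}

We now prove Theorem \ref{main}, with $P_0h=1$. We can write $\oo-\gamma=\Gamma'$ with $\|\Gamma\|_{L^\infty}\lesssim\|g\|_{L^\infty}$. Apply Theorem \ref{IFT} to $c\Gamma$ for $c\in[\frac12,2]$. The number $\fm(b^{-1}S)$ is continuous in $c$ and of size $O(\varepsilon)$. So we can fix $c$ such that $1+\fm(b^{-1}S)=c$. Then $\Omega=c\,\oo$ in \eqref{integrated}, and \eqref{profile} holds away from the origin.

\subsection{The center}
From \eqref{ansatz},
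\begin{equation}\label{vdiff}
(v-v_*)\circ Z=Z\big(\lambda We+\mu-i\beta R^{-\alpha/2}\big).
\end{equation}
For $\beta\ge1$ this is bounded by $C|\xi|^{1-\alpha}(|l|+|R-1|+|ER|)$. Hence Definition \ref{defspiral}(iii) holds. Since $d\sigma=d\ell/W$, we also get, for small $\rho$,
\begin{equation}\label{annulus}
\int_{\rho<|x|<2\rho}|v-v_*|^2\lesssim\rho^{4-\alpha}.
\end{equation}

We extend \eqref{profile} across the origin by the cancellations used in \cite[Section 7.3]{SWZ1}. Let $\eta\in C_c^\infty$, and let $\chi_\rho$ be a radial cutoff that equals $1$ on $B_\rho$ and vanishes outside $B_{2\rho}$. It suffices to test with $\eta\chi_\rho$ and let $\rho\to0$. All terms are $O(\rho^{2-\alpha})$, except possibly $\int v\otimes v:\nabla\nabla^\perp(\eta\chi_\rho)$. To treat this one, expand $\eta$ at the origin.
\begin{itemize}
\item The quadratic remainder contributes $O(\int_{B_{2\rho}}|v|^2)$.
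\item For the linear part, $v_*\otimes v_*$ contributes zero by parity. The rest is $O(\rho^{3-3\alpha/2})$ by \eqref{annulus}.
\item For the constant part, the integrand is $v_rv_\theta$ times a radial function of size $\rho^{-2}$. Since $v_r=-\p_\theta\psi/r$ has mean zero on circles, we may replace $v$ by $v-v_*$. The result is $O(\rho^{2-\alpha})$.
\end{itemize}
All of these tend to zero because $\alpha<2$. So \eqref{profile} holds on $\RR^2$.

\subsection{The initial datum}
Fix $d\in(0,2p-1)$, with $d<\mu-1$ if $\mu>1$. By \eqref{integrated}, \eqref{linC} and Proposition \ref{analytic},
\[\Lambda(-u/2)-(c\,\oo(\phi)-\gamma)\in\cZ_d+\RR\chi .\]
The function $h_1=(ch-1)/\gamma$ satisfies $h_1''+\gamma^2h_1=c\,\oo-\gamma$. Also $\p_\sigma((1-\chi)h_1(\phi))\in\cA_d$, because $\p_\sigma\phi=-\beta$. Hence $\tilde u=(1-\chi)(-u/2-h_1(\phi))$ satisfies $\Lambda\tilde u\in\cZ_d$.

The Fourier modes annihilated by $\Lambda$ have the exponents $\kappa+k\mu$, $k\in\mathbb Z$, as powers of $\beta$. The only one that can lie in $[-\delta,d]$ is $\mu-1$, which happens exactly when $\mu\le1$, and it is not an endpoint. By the Fourier transform there is $\hat u\in\beta^dH^1(\RR\times\TT)$ with $\Lambda\hat u=\Lambda\tilde u$. Comparing growth at both ends, we find
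\[\tilde u-\hat u=\beta^{\mu-1}(c_1\cos\theta+c_2\sin\theta),\]
with $c_1=c_2=0$ if $\mu>1$. Lemma \ref{reg} gives $(1-\chi)\hat u\in\cX_d$. Note that $r^\gamma\beta^{\mu-1}=r$ for $r=|\xi|$.

For $\beta\le1$, the linear part of \eqref{vdiff} is $\nabla^\perp(-\frac12r^\gamma u)$ by \eqref{linpsi}, and the remainder is $O(|\xi|\beta^{2p})$. Therefore
\begin{equation}\label{far}
v\circ Z=v_\infty+|\xi|^{1-\alpha}\big(c\,v_0(e^{i\phi})+O(\beta^d)\big),\qquad\beta\le1,
\end{equation}
for a constant vector $v_\infty$, which is zero if $\mu>1$.

Apply the second symmetry in \eqref{sym} with $x_*=-v_\infty/\mu$, and then the first with $L=c^\mu$. The new profile satisfies \eqref{profile} and (i)--(iii) of Definition \ref{defspiral}. It satisfies (a) with $c_*=c^{-\mu}$, since $|R-1|\lesssim b^pW^{-a}$. If the datum is $m$-fold symmetric, then so is $U$ by uniqueness. For $m\ge2$ this gives $c_1=c_2=0$, which proves (b).

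Let $\phi(x)$ be the label of the pseudo-streamline through $x$. On any annulus, the maps $y\mapsto\phi(t^{-\mu}y)$ converge uniformly to $\arg y$ as $t\to0$. They push Lebesgue measure forward to uniformly bounded densities, because $J\sim1$. Approximating $v_0|_{|y|=1}$ in $L^2$ by continuous functions, we deduce from \eqref{far} that $\mathbf v(t)\to v_0$ in $L^2$ on annuli. The bound on $|v|$ in (a) upgrades this to convergence in $L^2_{\rm loc}(\RR^2)$. So $\mathbf v$ is a spiral solution.

\subsection{The vorticity}
It suffices to prove (c) for the profile before the two symmetries are applied.

Suppose first that $\Gamma$ in Theorem \ref{IFT} is smooth. The solution map is analytic and commutes with rotations, so $\p_\theta U\in\cX_p$. Hence $\lambda\in H^1_{\rm loc}$ and $S=l\cC$. By \eqref{transport} and Lemma \ref{mass}, both $b^{-1}\lambda\cC$ and $I^{\gamma/2}$ solve $DY=\kappa(l/\lambda)Y$. As $\beta\to0$, the first tends to $-\mu\Omega$ in distributions by \eqref{integrated}, and the second tends to $1$ in $W^{1,\infty}(\TT)$. Thus
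\begin{equation}\label{vort}
\cC=-\mu bJI^{-\alpha/2}\Omega(\phi),\qquad \omega\circ Z=\beta I^{-\alpha/2}\Omega(\phi).
\end{equation}

If $\oo\in L^1$, the mollifications of $\Gamma$ converge uniformly, and \eqref{vort} passes to the limit. Then $\int_{B_\rho}|\omega|\lesssim\rho^\gamma$, and the approximation argument above gives $\curl\mathbf v(t)\to r^{-\alpha}\oo$ in $L^1_{\rm loc}$.

If $\oo$ is a measure, the solutions $U_k$ for the mollified data stay in a small ball of $\cX_p$. Let $U'$ be a weak limit of a subsequence. The functions $R_k$ and $ER_k$ are bounded in $H^1_{\rm loc}$. By \eqref{vort}, $\cC_k$ is bounded in $L^1_{\rm loc}$, so $\lambda_kA_k$ is bounded in $W^{1,1}_{\rm loc}$. Hence we may assume that $R_k$, $ER_k$ and $\lambda_k$ converge almost everywhere. In $I_k=\lambda_kJ_k$, in $B_k$ and in \eqref{CS}, each product has at most one factor that converges only weakly. So $U'$ solves the same equation as $U$, and $U'=U$. Passing to the limit in \eqref{vort} gives the bound on $|\omega|$ away from the center. There is no contribution from the center, since $\rho^{-1}\int_{B_\rho}|v|\to0$. This completes the proof of Theorem \ref{main}. \qed

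\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Gamma$ be the primitive of $P_{\ne}\oo$ with mean zero. It has period $2\pi/m$, so $\|\Gamma\|_{L^\infty}\le\|P_{\ne}\oo\|/m$. Put $h=\gamma(\p_\theta^2+\gamma^2)^{-1}\oo$, omitting the modes $\pm1$ if $\mu=1$. Then $P_0h=P_0\oo/\gamma$ and $g=-\Gamma+\gamma^2(\p_\theta^2+\gamma^2)^{-1}\Gamma$. Hence $\|g\|_{L^\infty}\lesssim\|\Gamma\|_{L^\infty}$, and Theorem \ref{main} applies.
\end{proof}

\section{Optimality of the dominant condition}\label{secsharp}

This section uses only Definition \ref{defspiral}, \eqref{profile}, \eqref{sym} and \eqref{prod}, and other letters are reassigned. All spiral solutions are centered at $0$. We write $\av f(r)$ for the mean of $f$ over the circle of radius $r$. Put
\[w=|q|,\qquad \tau=q/w=e^{i\Theta},\qquad n=i\tau,\qquad \Theta=\theta+\pi-\vartheta,\qquad j=|n\cdot\p_\phi Z| .\]
The angle $\vartheta$ between $q$ and the inward direction is single-valued. It lies in $C\cap H^1_{\rm loc}$ and tends to zero at infinity.

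We use the De Giorgi--Nash estimate \cite[Chapter 8]{GT} in the following form. If $\dv(k\nabla u)=\dv f$ with $k>0$ and $k^{\pm1}$ bounded, then the interior $H^1$ and H\"older norms of $u$ are controlled by $\|u\|_{L^2}+\|f\|_{L^\infty}$. We also use that, for an $m$-fold symmetric function $f$,
\begin{equation}\label{circ}
\int_0^2\big(\operatorname{osc}_{|x|=r}f\big)^2dr\lesssim m^{-2}\|\nabla f\|_{L^2(B_2)}^2 .
\end{equation}

\subsection{Identities for spiral solutions}
Equation \eqref{belt} below is the self-similar version of the pressure--angle system for steady flows; compare the angle equation in \cite{HN}.

\begin{lem}\label{ident}
A spiral solution has a pressure $P\in C\cap H^1_{\rm loc}(\RR^2\setminus\{0\})$ with $q\cdot\nabla q+\kappa q+\nabla P=0$ and
\begin{equation}\label{belt}
\nabla P=q-w^2\nabla^\perp\Theta .
\end{equation}
With $H=P+w^2/2$, along almost every pseudo-streamline,
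\begin{equation}\label{bern}
\p_\tau H=-\kappa w,\qquad \p_\tau(wj)=-2\mu j .
\end{equation}
The pressure has a limit $P(0)\in[-\infty,\infty)$ at the origin. For almost every $r$,
\begin{equation}\label{virial}
\frac{2\kappa}{\pi r^4}\int_{B_r}P=(6\mu-2)\Big(\frac{\av{q_r^2+P}}{r^2}-\frac{\mu(4\mu-1)}4\Big)+\frac{2\av{Hq_r}}{r^3}.
\end{equation}
\end{lem}
\begin{proof}
The pressure exists by \eqref{profile} and \eqref{prod}, and $\nabla P\in L^2_{\rm loc}$. Taking $f=1/w$ in \eqref{prod} gives $\p_\tau w=-2\mu-w\p_n\Theta$. Since $q\cdot\nabla q=w(\p_\tau w)\tau+w^2(\p_\tau\Theta)n$, we obtain \eqref{belt} and the first equation in \eqref{bern}. The second is $\dv q=-2\mu$ in the coordinates $(\beta,\phi)$. By \eqref{belt},
\begin{equation}\label{ell}
\dv(w^{-2}\nabla P)=\dv(w^{-2}q),\qquad \dv(w^2\nabla\Theta)=\curl q,
\end{equation}
so $P$ is continuous.

As $\rho\to0$, the fields $\rho^{\alpha-1}q(\rho x)$ converge uniformly on annuli to a nonzero multiple of $v_*$. By the momentum equation and \eqref{ell}, $\rho^{2\alpha-2}P(\rho x)$ converges uniformly on annuli, modulo constants, to a strictly increasing radial function. Summing over dyadic annuli, we find that $P(0)=-\infty$ if $\mu\le1$, that $P(0)$ is finite if $\mu>1$, and that $P$ is integrable near $0$.

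Finally, by \eqref{prod},
\[\dv\big((q\cdot x)q+Px\big)=2H-(4\mu-1)q\cdot x,\qquad \dv(Hq)=-2\mu H-\kappa w^2 .\]
We integrate both over $B_r$. The origin does not contribute to the first, as $P$ and $w^2$ are integrable. For the second, replace $H$ by $\max\{H,-k\}$. This is bounded in $B_r$ by \eqref{bern}, so its flux through $\p B_\rho$ is $O(\rho^{2-\alpha})$. Then let $k\to\infty$. Using $\av{q_r}=-\mu r$ and $w^2=2(H-P)$, and eliminating $\int H$, we get \eqref{virial}.
\end{proof}

\subsection{Estimates that are uniform in $m$}
We call a radius $\rho$ \emph{$c$-regular} if $c\le w/r\le1/c$ and $|\vartheta|\le1$ on $\{r\ge\rho\}$. The next lemma carries control a fixed distance inward, with no quantitative assumption on the solution inside. By \eqref{sym}, it applies at any regular radius.

\begin{lem}\label{cont}
For $c>0$ there are $\eta',C,m_1>0$ and $C_k$ with the following property. Let $v$ be an $m$-fold symmetric spiral solution with $m\ge m_1$, for which the radius $1$ is $c$-regular. Normalize $\av P(1)=0$. Then:
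\begin{enumerate}[(1)]
\item $P\le C$ in $B_2$, and $\|\max\{P,-k\}\|_{H^1(B_2)}\le C_k$ for every $k>0$;
\item on $\{1-\eta'<r<2\}$ we have $1/C\le w\le C$ and $\|P\|_{H^1}+\|\vartheta\|_{H^1}\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1.} On $\{1<r<4\}$ the momentum equation bounds $\nabla P$ in $H^{-1}$, and hence $P$ in $L^2$ modulo constants. By \eqref{ell}, the oscillation of $P$ and $\|\nabla P\|_{L^2}$ are bounded on $\{\frac32<r<3\}$. Following the pseudo-streamlines inward and using \eqref{bern}, we get $|P|\le C_1$ on $\{1\le r\le3\}$ and $H\le C_1$ in all of $B_3$.

Let $\varphi\in C_c^\infty(B_3)$ be a cutoff equal to $1$ on $B_2$. Let $f(t)$ be the length of $[-k,t]\setminus\mathcal O$, where $\mathcal O$ is a small interval around $P(0)$, empty if $P(0)=-\infty$. Then $f(P)$ is constant near the origin. Since $\Theta$ has winding number one,
\[\int\frac{q-\nabla P}{w^2}\cdot\nabla\big(\varphi f(P)\big)=\int\nabla^\perp\Theta\cdot\nabla\big(\varphi f(P)\big)=2\pi f(P(0))\ge0 .\]
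Hence $\int\varphi f'(P)w^{-2}|\nabla P|^2\le\int\varphi f'(P)w^{-1}|\nabla P|+C_k$. We use Cauchy--Schwarz and let $\mathcal O$ shrink. Since $w^2\le2(C_1+k)$ where $P>-k$, this proves (1).

\textbf{Step 2.} Let $\eta>0$ be small, and take $k=C_1+1$. By (1), the circular means of $\max\{P,-k\}$ are uniformly $\frac12$-H\"older near $r=1$. By \eqref{circ}, for large $m$ there are radii $r_-\in(1-2\eta,1-\eta)$ and $r_+\in(1+\eta,1+2\eta)$ on whose circles $|P|\le C\eta^{1/2}$. Let $\mathcal R$ be the annulus between them.

Put $Y=(C_1+1-P)^{1/2}$. Then $w^2\le2Y^2$, so $|\nabla Y|\le|\nabla P|/w$. For $t\ge\max_{\p\mathcal R}Y$, let $\mathcal R_t=\mathcal R\cap\{Y>t\}$. Testing \eqref{ell} with the corresponding truncation of $P$ gives
\[\int_{\mathcal R_t}|\nabla Y|^2\le\int_{\mathcal R_t}w^{-2}|\nabla P|^2\le|\mathcal R_t| .\]
We conclude by Stampacchia's argument. The embedding $W^{1,1}\subset L^2$ gives $y(t):=\int_{\mathcal R}(Y-t)_+\lesssim|\mathcal R_t|^{3/2}=|y'(t)|^{3/2}$, and hence $Y\le\max_{\p\mathcal R}Y+C|\mathcal R|^{1/2}$. The same argument bounds $Y$ from below. So $|P|\le C\eta^{1/2}$ in $\mathcal R$.

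\textbf{Step 3.} Each pseudo-streamline crosses the unit circle exactly once. For $x\in B_1\setminus\{0\}$, let $s(x)$ be the arclength from this crossing to $x$. The function $s$ is continuous and in $H^1_{\rm loc}$. It is $m$-fold symmetric, because the rotated label $\phi(e^{2\pi i/m}x)$ is annihilated by $q\cdot\nabla$ and is therefore constant on pseudo-streamlines.

The set $\Sigma=\{0<s<\eta\}$ is contained in $\mathcal R$. By Step 2 and \eqref{bern}, $w^2$ differs on $\Sigma$ from its value at the crossing by at most $C\eta^{1/2}$. Fix $\eta$ so small that $w\ge c/2$ on $\Sigma$. Then $j$ is comparable to its value at the crossing by \eqref{bern}, and $\int_\Sigma|\nabla\Theta|^2\le C$ by \eqref{belt}.

We have $(n\cdot\p_\phi Z)\p_ns=\p_\phi s-\tau\cdot\p_\phi Z$. Differentiating in $\beta$ and using $\p_\beta s=|\p_\beta Z|$, we find
\[\p_\tau(j\p_ns)=-j\p_\tau\Theta .\]
At the crossing, $|\p_ns|=|\tan\vartheta|\le\tan1$. Thus $|\nabla s|\le C+C\int_0^\eta|\p_\tau\Theta|\,ds$ on $\Sigma$. Squaring and integrating against $dx=j\,ds\,d\phi$ shows that $\min\{s,\eta\}$ is bounded in $H^1_0(B_1)$.

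The circular means of $\min\{s,\eta\}$ are therefore at most $\eta/2$ for $1-2\eta'<r<1$, with $\eta'$ depending only on $c$. By \eqref{circ}, for large $m$ some circle of radius less than $1-\eta'$ lies in $\Sigma$. Every point between this circle and the unit circle is upstream of a point of the smaller circle, so it lies in $\Sigma$ too. This proves (2).
\end{proof}

\begin{lem}\label{farlem}
Let $v$ be an $m$-fold symmetric spiral solution with $m\ge5$ and datum \eqref{data}. Suppose that $|v|\le\frac\mu2r^{1-\alpha}$ for $r\ge1$. Then, for $r\ge4$,
\[|r^{\alpha-1}v_r-g(\phi)|\le Cr^{-\epsilon},\qquad r^{\alpha-1}|v_\theta|\le C\big(\|h\|_{L^\infty}+m^{-\epsilon}\big),\]
where $C,\epsilon>0$ depend only on $\mu$.
\end{lem}
\begin{proof}
Let $\Pi=P-\frac12\mu(\mu-1)r^2$. The momentum equation and \eqref{belt} read
\[\nabla\Pi=-q\cdot\nabla v-(\mu-1)v=w^2\nabla^\perp\vartheta+v+(w^2/r^2-\mu^2)x .\]
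Rescale an annulus $r\sim L$ to unit size by \eqref{sym}, so that $v$ and $\vartheta$ are $O(L^{-\alpha})$. By the first expression and \eqref{prod}, $\Pi=O(L^{-\alpha})$ in $L^2$ modulo constants. By the second and the De Giorgi--Nash estimate, $\Pi$ and $\vartheta$ have H\"older seminorms $O(L^{-\alpha})$.

We next improve the $L^2$ bound. In the original variables, $\av{\Pi+v_r^2}'=\av{v_\theta^2-v_r^2}/r$, and $|v|^2\lesssim r^{\gamma-\alpha}$. So $\av\Pi=O(r^{\gamma-\alpha/2})$ for a suitable additive constant. The function $\Pi-\av\Pi$ has only modes of order at least $5$ and is $O(r^\gamma)$ in mean square. Cut it off near $r=1$, and solve $\Delta\Pi=-\dv\dv(v\otimes v)$ by the Fourier transform in $(\log r,\theta)$. On these modes the Laplacian is invertible in every weight $r^t$ with $|t|\le3$. Hence $r^{\alpha/2-\gamma}(\Pi-\av\Pi)$ is bounded in $L^2(r>2;\,dr\,d\theta/r)$.

On the rescaled annulus this says that $\|\Pi\|_{L^2}\lesssim L^{-3\alpha/2}$. Interpolating with the H\"older bound, we get $|\Pi|\lesssim r^{\gamma-\epsilon}$ for $r\ge4$, with some $\epsilon\in(0,\alpha)$.

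By \eqref{bern}, $\tilde H=H-\frac12\kappa\mu r^2=\Pi+\frac12|v|^2-\mu rv_r$ satisfies
\[q\cdot\nabla(r^{-\gamma}\tilde H)=r^{-\gamma}\big(\kappa\Pi-\tfrac\kappa2|v|^2-\gamma v_r\tilde H/r\big)=O(r^{-\epsilon}).\]
Integrating from infinity, where $r^{-\gamma}\tilde H\to-\mu g(\phi)$, gives the first estimate.

For the second, let $M=-r^2\av{q_rq_\theta}$. The angular momentum balance gives
\begin{equation}\label{angmom}
M=r^2\av{w^2\sin\vartheta\cos\vartheta},\qquad M'=(4\mu-1)r^2\av{w\sin\vartheta}.
\end{equation}
So $y=r^{\alpha-4}M$ satisfies $ry'=(4-\alpha)r^{\alpha-2}\av{v_rv_\theta}$. By symmetry and the H\"older bound, the oscillation of $\vartheta$ on a circle is $O(r^{-\alpha}m^{-\epsilon})$, after decreasing $\epsilon$. Hence $r^{\alpha-1}|v_\theta|\lesssim|y|+m^{-\epsilon}$, and $|ry'|\lesssim r^{-\alpha}(|y|+m^{-\epsilon})$. Since $\limsup_{r\to\infty}|y|\lesssim\|h\|_{L^\infty}$, Gronwall's inequality finishes the proof.
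\end{proof}

\subsection{The two-layer system}
The limit $m\to\infty$ will consist of two radial streams, with inward speeds $ra_i$, that occupy fractions $\eta_i$ of each circle. Write $[a^k]=\eta_1a_1^k+\eta_2a_2^k$. The equations are
\begin{equation}\label{ode}
ra_i'=\kappa-a_i-\frac f{a_i},\qquad \frac{r\eta_i'}{\eta_i}=\frac f{a_i^2}+\frac1{a_i}-1,\qquad f=\frac{1-[a^{-1}]}{[a^{-2}]},
\end{equation}
with the constraints $\eta_i>0$, $\eta_1+\eta_2=1$, $[a]=\mu$ and $a_1>a_2>0$. Put
\[\mathcal Q=(6\mu-2)\big([a^2]-\tfrac14\mu(4\mu-1)\big)-[a^3]-\kappa a_2^2 .\]
The following lemma is proved in the appendix.

\begin{lem}\label{odelem}
There is a solution $(a_i^*,\eta_i^*)$ of \eqref{ode} on $[1,\infty)$ with $\mathcal Q>0$ at $r=1$, such that $a_i^*\to\mu$ and $\eta_i^*\to\bar\eta_i\in(0,1)$ as $r\to\infty$. Every solution with the same limits agrees with it up to a dilation of $r$.
\end{lem}

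\subsection{Proof of Theorem \ref{sharp}}
Let $G$ equal $g_1=-\bar\eta_2$ on an arc of length $2\pi\bar\eta_1$ and $g_2=\bar\eta_1$ on the rest of $\TT$. It has mean zero. Let $G_m$ be its mollification at scale $1/m$, and take
\[g(\theta)=G_m(m\theta),\qquad h'=-\gamma g,\qquad P_0h=h_0>0 .\]
For large $m$ we have $h=h_0+O(1/m)>0$, $P_0\oo=\gamma h_0$ and $\|P_{\ne}\oo\|\le3m$. It suffices to find one $h_0$ for which these data have no symmetric spiral solution when $m$ is large. If there is no such $h_0$, there is a sequence of solutions $v^k$ with $m\to\infty$ and $h_0\to0$. We derive a contradiction, passing to subsequences freely.

\textbf{Step 1. Normalization.} For each $k$, the function $\rho\mapsto\rho^{-\alpha}\operatorname{ess\,sup}_{r\ge\rho}r^{\alpha-1}|v^k|$ is right-continuous and decreases from $\infty$ to $0$. After a dilation we may therefore assume that
\begin{equation}\label{norm}
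|v^k|\le\tfrac\mu2r^{1-\alpha}\ \text{ for }r\ge1,\qquad \operatorname*{ess\,sup}_{r\ge\rho}r^{\alpha-1}|v^k|>\tfrac\mu2\rho^\alpha\ \text{ for all }\rho<1 .
\end{equation}
The dilation multiplies the datum by a number $A_k>0$. These numbers are bounded by \eqref{norm}, so we may assume $A_k\to A\ge0$.

The radius $1$ is regular, uniformly in $k$. By Lemma \ref{cont} and \eqref{ell}, the following holds for some $\rho<1$:
\begin{equation}\label{good}
\begin{gathered}
\text{locally on }\{r>\rho\},\ \ (w^k)^{\pm1}\text{ are uniformly bounded,}\\
\text{and }P^k,\vartheta^k\text{ are bounded in }H^1\text{ and in a H\"older norm.}
\end{gathered}
\end{equation}

\textbf{Step 2. The limit.} Suppose that \eqref{good} holds for some $\rho<1$. Then $P^k\to P$ and $\vartheta^k\to\vartheta$ locally uniformly on $\{r>\rho\}$, and the limits are radial. Lemma \ref{farlem} gives $\vartheta=0$ for $r\ge4$. On compact intervals where $|\vartheta|<1$, \eqref{angmom} gives $|(M^k)'|\le C|M^k|+o(1)$. So the zero set of $\vartheta$ is open as well as closed, and $\vartheta\equiv0$.

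Consider pseudo-streamlines with labels $\phi_k$, outside the exceptional null sets, along which $G_m(m\phi_k)\to\bar g\in[g_1,g_2]$. By \eqref{bern} and Lemma \ref{farlem}, any limit of $H^k$ along them solves
\[H'=\kappa w,\qquad w=\sqrt{2(H-P)}=\mu r-A\bar g\,r^{1-\alpha}+O(r^{1-\alpha-\epsilon}).\]
The difference of two such solutions satisfies
\[(H-\hat H)'=\frac{2\kappa}{w+\hat w}(H-\hat H)=\Big(\frac\gamma r+O(r^{-1-\alpha})\Big)(H-\hat H).\]
Hence $w$ is determined by $A\bar g$, and is strictly decreasing in it. Let $w_i=ra_i$ correspond to $\bar g=g_i$, and let $\mathcal E_i^k$ be the union of the pseudo-streamlines with $G_m(m\phi)=g_i$. It follows that, locally uniformly in $r>\rho$,
\begin{equation}\label{wlim}
w^k-w_i\to0\ \text{ on }\mathcal E_i^k,\qquad w_2-o(1)\le w^k\le w_1+o(1)\ \text{ a.e.}
\end{equation}

Let $\mathbf 1$ be the indicator of $\mathcal E_1^k$, of $\mathcal E_2^k$, or of the remaining set, and put $\Phi=-\av{\mathbf 1q^k_r}/(\mu r)$. By \eqref{prod}, $(r^2\Phi)'=2r\av{\mathbf 1}$. On $\{r\ge\rho'\}$ with $\rho'>\rho$, we have $\av{\mathbf 1}=\Phi e^{O(r^{-\alpha})}$ uniformly in $k$. Hence $\Phi=\Phi(\infty)e^{O(r^{-\alpha})}$. By Definition \ref{defspiral}(ii), $\Phi(\infty)$ is the normalized measure of the set of labels.

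So the fraction of the remaining set tends to zero. The fractions of $\mathcal E_i^k$ converge to functions $\eta_i(r)>0$ with $\eta_i(\infty)=\bar\eta_i$, and
\[\eta_1+\eta_2=1,\qquad[a]=\mu,\qquad(r\eta_iw_i)'=2\mu r\eta_i,\qquad w_iw_i'+P'=\kappa w_i .\]
These are the equations \eqref{ode} with $f=P'/r$. The formula for $f$ follows from $\eta_1'+\eta_2'=0$.

If $A=0$, then $w_1=w_2=\mu r$, so $v^k\to0$ locally uniformly on $\{r>\rho\}$. Together with Lemma \ref{farlem}, this contradicts the second part of \eqref{norm}. Hence $A>0$ and $a_1>a_2$. By Lemma \ref{odelem}, there is $r_*>0$ such that $(a_i,\eta_i)(r)=(a_i^*,\eta_i^*)(r/r_*)$ for $r>\max\{\rho,r_*\}$.

\textbf{Step 3. Continuation.} The functions $a_i^*$ are bounded above and below on $[1,\infty)$. Suppose that $\rho\ge r_*$. By \eqref{norm} and \eqref{wlim}, every $\rho'>\rho$ is $c$-regular for large $k$, with $c$ independent of $\rho$ and $\rho'$. By Lemma \ref{cont}, \eqref{good} then holds with $(1-\eta')\rho'$ in place of $\rho$. We repeat Step 2, which does not change $r_*$. After finitely many repetitions we have $\rho<r_*$.

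\textbf{Step 4. The contradiction.} Choose $r>\rho$ so close to $r_*$ that $\mathcal Q(r)>0$, and such that \eqref{virial} and \eqref{wlim} hold on this circle for all $k$. Add a constant so that $P(r)=0$. Then the right side of \eqref{virial} tends to $\mathcal Q(r)+\kappa a_2(r)^2$.

A pseudo-streamline in $\mathcal E_2^k$ meets every circle inside $B_r$. On this part of it, $P^k\le H^k\le\frac12w_2(r)^2+o(1)$ by \eqref{bern}. The radius $r$ is regular, so Lemma \ref{cont}(1) and \eqref{circ} give
\[\limsup_{k\to\infty}\int_{B_r}P^k\le\tfrac12\pi r^4a_2(r)^2 .\]
Thus the left side of \eqref{virial} has upper limit at most $\kappa a_2(r)^2$. This contradicts $\mathcal Q(r)>0$. \qed

\appendix
\section{Proof of Lemma \ref{odelem}}

Let a dot denote $r\frac d{dr}$. The constraints are preserved by \eqref{ode}, because $\dot\eta_1+\dot\eta_2=1-\eta_1-\eta_2$ and $\frac{d}{d\log r}[a]=2\mu(\eta_1+\eta_2)-2[a]$.

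At $r=1$ take $a_1=3\mu-1$ and $a_2>0$ small, with $\eta_i$ determined by the constraints. As $a_2\to0$ we have $[a^2]\to\mu a_1$ and $[a^3]\to\mu a_1^2$, so
\[\mathcal Q\to\mu(3\mu-1)(\mu-\tfrac12)>0 .\]
Fix $a_2(1)$ such that $\mathcal Q>0$.

Put $d=a_1-a_2$, $S=a_1+a_2$ and $Q=[a^{-1}]$. By Jensen's inequality, $Q\ge1/\mu$. Since $a_1a_2[a^{-2}]=SQ-1$, the quantity $\hat f=f/(a_1a_2)$ equals $(1-Q)/(SQ-1)$. The equations give
\[\dot d=-(1-\hat f)d,\qquad \dot S=2\kappa-S-S\hat f,\qquad \dot a_2=\kappa-a_2-a_1\hat f .\]

If $\mu\le1$, then $\hat f\le0$. So $\dot d\le-d$ and $\dot a_2\ge\kappa-a_2$.

If $\mu>1$, then $S>\mu>1$, so $\hat f$ is decreasing in $Q$ and $\hat f\le(\mu-1)/(S-\mu)$. The resulting lower bound for $\dot S$ vanishes at $S=2\mu$. Since $S(1)>2\mu$, comparison gives $S\ge2\mu$. Hence $\hat f\le1-\alpha$ and $a_1\hat f\le2(\mu-1)$. So $\dot d\le-\alpha d$ and $\dot a_2\ge1-a_2$.

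In both cases $a_2$ stays away from zero and $d$ decays like a power of $r$. Moreover $a_i=\mu+O(d)$, $f=\mu(\mu-1)+O(d)$ and $\dot\eta_i/\eta_i=O(d)$. So the solution is global, and $\eta_i$ has a limit $\bar\eta_i\in(0,1)$.

Finally, use the variables $(d,\eta_1)$, in which $a_1=\mu+(1-\eta_1)d$ and $a_2=\mu-\eta_1d$. The system is smooth near $d=0$, with $\dot d=-d(\alpha+O(d))$ and $\dot\eta_1=O(d)$. So $\eta_1$, as a function of $d$, solves a regular differential equation, and it is determined by its value $\bar\eta_1$ at $d=0$. The remaining scalar equation determines $d$ up to a translation of $\log r$. \qed

\end{document}
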